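# Removing the error floor and bounding the speed of collision gates for fermions in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuum optimizations of fermionic collision gates find percent-level errors when one pulse must serve atoms that start in separate subwells and atoms that start in the same subwell. We study the same one-dimensional model analytically, with bounded lattice amplitudes, zero relative phase and a constant scattering length. In an isolated double well of any fixed depth, we prove that the entangling gate can be made arbitrarily accurate on all 16 states of zero to four atoms at once. On the full lattice of large depth $V$, we show that the minimal duration of this complete gate scales as $V^{-1/2}\ln V$, up to a factor $\ln\ln V$. If doubly occupied subwells are excluded, the logarithm disappears: a closed-form pulse has infidelity $O(V^{-1/2})$ and, over a range of amplitude bounds, is within 8% of the asymptotic speed limit.

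## I. Introduction

Controlled collisions entangle neutral atoms without exciting them electronically [1,2]. For fermions in optical superlattices, recent experiments have demonstrated collision gates with errors of a few parts in a thousand [3,4]. Spin qubits require only states with at most one atom per subwell. Fermionic algorithms also move atom pairs [5], so a global pulse must act correctly on every filling of a double well.

Much of the theory of these gates uses the Fermi-Hubbard model [5–7]. Two numerical studies go beyond it and are closest to this work.

Reuter, Singh, Calarco, Motzoi and Zeier [8] optimized one- and two-atom gates jointly in the continuum. Their 300 μs pulse has infidelities of 0.79% for atoms in separate subwells and 3.75% for atoms in the same subwell. They traced this to a momentum dependence of the interaction and reached smaller errors by optimizing the two cases separately. They also found an empirical speed limit, and sizable errors for three atoms.

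Weill, Nemirovsky and Sagi [9], building on Ref. [10], let separated atoms collide in a nearly harmonic well. They obtained an average fidelity of 99.3% in 21 μs, for a gate that is not designed for doubly occupied subwells.

These results leave open whether the complete gate has an error floor, and what limits its speed. In this work we show that an isolated double well has no error floor at any depth. On the full lattice the error vanishes with increasing depth, and we prove nearly matching bounds on the duration. These bounds also show that the two kinds of initial state have different speed limits. All results are analytical.

Section II defines the system and the gate, and Sec. III develops the methods. Section IV treats a fixed depth and Sec. V the speed limits. Section VI states the range of validity.

## II. System description

### A. The lattice in the 1D confinement

As in Ref. [8], spin-1/2 fermions move in the potential $V_s(t)\cos^2(k_xx)-V_l(t)\cos^2(k_xx/2)$. Their contact interaction has the constant strength $-2\hbar^2/(ma_{\rm 1D})\ge0$. A pulse is *admissible* if it is piecewise smooth, with $0\le V_s\le\bar V_s$ and $0\le V_l\le\bar V_l$. With $E_r=\hbar^2k_x^2/2m$, define

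$$
\eta=\sqrt{E_r/\bar V_s},\qquad u=\frac{V_s}{\bar V_s}\in[0,1],\qquad v=\frac{V_l}{4\bar V_s}\in[0,\bar v].
$$

We measure time in units of $\hbar/(2\sqrt{E_r\bar V_s})$ and $x$ in units of $1/k_x$, and put $y=x/\sqrt\eta$ and $p=-i\partial_y$. Up to a constant per atom,

$$
H=\sum_j\Big[\frac{p_j^2}{2}+V(y_j,t)\Big]+\kappa\sum_{i<j}\delta(y_i-y_j),\tag{1}
$$

$$
V(y)=\frac{W(\sqrt\eta\,y)}{\eta},\qquad W(x)=\frac u4\cos2x-v\cos x,\qquad \kappa=-\frac{2\sqrt\eta}{k_xa_{\rm 1D}}.
$$

Before and after the gate, the amplitudes have admissible idle values $0<v_0<u_0$. The subwells then lie at $\pm x_0$, where $\cos x_0=v_0/u_0$, and have frequency $\omega_0=\sqrt{u_0}\sin x_0$. The deep-lattice limit is $\eta\to0$ at fixed $u_0,v_0,\bar v$. Constants $C$ may depend on these three numbers and on the target gate.

### B. The computational states

We use two geometries.

The *isolated double well* is one lattice period with periodic boundary conditions. Its left and right orbitals are $(\phi_+\mp\phi_-)/\sqrt2$, where $\phi_\pm$ are the lowest even and odd eigenfunctions. The 16 computational states are their Slater determinants.

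The *full lattice* is the whole line, so loss to other double wells counts as error. Here an atom in a subwell occupies the harmonic ground state of frequency $\omega_0$. A pair occupies the interacting harmonic ground state, which has Gaussian tails and energy at most $2\omega_0$ for every $\kappa\ge0$ [11]. These are the usual deep-lattice forms of the Wannier states, and they are orthonormal up to exponentially small terms.

In both cases $\iota$ denotes the map from $\mathbb C^{16}$ to the computational states.

### C. The quantum gate

Let $\hat N$ count atoms, let $\hat D$ count doubly occupied subwells, and define

$$
\hat X=\sum_\sigma(c^\dagger_{L\sigma}c_{R\sigma}+{\rm h.c.}),\qquad B(\theta)=e^{i\theta\hat X/2}.
$$

For $0<\alpha\le\pi$, the target is

$$
G_\alpha=\begin{cases}\exp[-i\alpha(\hat D-\tfrac{\sqrt3}{4}\hat X)],&N=2,\\ B(\alpha)\,e^{-i\alpha\hat D},&N\ne2.\end{cases}\tag{2}
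$$

This contains the one-, two- and three-atom targets of Ref. [8] and also fixes their relative phases. A pulse of duration $\tau$ with propagator $U_\kappa(\tau)$ has the error

$$
\mathcal E=\min_\chi\big\|U_\kappa(\tau)\,\iota-\iota\,e^{i\chi\hat N}G_\alpha\big\| .\tag{3}
$$

The operator norm includes leakage, and the phase $\chi$ is unobservable at fixed total atom number. In a given orthonormal basis, the infidelity of Ref. [8] is at most $\mathcal E^2$. Replacing $\iota$ by $\iota'$ changes $\mathcal E$ by at most $2\|\iota-\iota'\|$.

Write $|S\rangle$ for the singlet with one atom per subwell, and $|D_\pm\rangle=(|LL\rangle\pm|RR\rangle)/\sqrt2$. On the block spanned by $|S\rangle$ and $|D_+\rangle$, we have $\hat X=2\sigma_x$ and $\hat D=(1-\sigma_z)/2$. Outside this block, $\hat X$ and $\hat D$ commute. The entangling gate $G_\pi$ equals $i$ on the block, $-1$ on $|D_-\rangle$, and $1$ on the triplets.

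As in the composite gates of Refs. [3,5], we can separate tunneling from interaction. The operator $G_\alpha e^{i\alpha\hat D}B(-\alpha)$ is the identity outside the block and lies in SU(2) on it. There it equals $Ze^{i\gamma\sigma_z}Z^{-1}$, with $Z=e^{-i\varphi\hat D}B(\theta)$ for suitable angles. Since $B(\pi/2)=i\sigma_x$ on the block,

$$
G_\alpha=Z\,e^{-i\gamma\hat D}B(\tfrac\pi2)\,e^{i\gamma\hat D}B(-\tfrac\pi2)\,Z^{-1}B(\alpha)\,e^{-i\alpha\hat D}\tag{4}
$$

holds on all 16 states.

## III. Analytical methods

### A. Tracking pulses

The two amplitudes set the force and the curvature at a given point independently. Define

$$
f_s(x)=\frac{\sin x-x\cos x}{\sin^3x},\qquad f_l(x)=\frac{\sin2x-2x\cos2x}{2\sin^3x},
$$

and choose

$$
u=kf_s(x)+\frac{\mu x^2}{\sin^2x},\qquad v=kf_l(x)+\frac{\mu x^2\cos x}{\sin^2x}.\tag{5}
$$

Substitution gives $W'(\pm x)=\pm kx$ and $W''(\pm x)=k+\mu x^2$.

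Now insert a solution $x(t)$ of $\ddot x=-k(t)x$ into Eq. (5). Then $\pm x(t)$ are exact classical trajectories of the lattice, and small deviations $\xi$ from them obey

$$
\ddot\xi=-[k(t)+\mu(t)x(t)^2]\,\xi.\tag{6}
$$

The even functions $f_s$ and $f_l$ are smooth and positive for $|x|\le2$, because $\sin z-z\cos z>0$ on $(0,4]$. On $(0,\pi/2)$ their derivatives have the sign of $2x(2+\cos2x)-3\sin2x$, which is positive by the Cusa–Huygens inequality. On this interval $f_s$ therefore rises from $1/3$ to $1$, and $f_l$ from $4/3$ to $\pi/2$.

### B. Gaussian wave packets

Replace $V$ by its second-order Taylor polynomial about a classical trajectory. A Gaussian then remains Gaussian. Its center follows the trajectory, and its covariance is transported by the linearized flow $F(t)$ [12].

The packet has width at most $C\|F\|$ in $y$, and $|W'''(x)|\le C|x|$. Taylor's theorem and Duhamel's formula thus bound the norm error of this approximation by

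$$
C\int\big(\sqrt\eta\,|x(t)|\,\|F(t)\|^3+\eta\,\|F(t)\|^4\big)\,dt.\tag{7}
$$

### C. A bound on spreading

Localized packets have been used before to bound control times [13]. We use a functional of the type in Ref. [14] and include the contact energy in it. This makes the estimate uniform in $\kappa$.

**Lemma 1.** *Let one atom or a pair start in the right subwell of the full lattice. Let $q(t)$ solve $\ddot q=-V'(q,t)$ from rest at $x_0/\sqrt\eta$, and put $\Omega=\sqrt{1+\bar v}$. For every admissible pulse and every $\kappa\ge0$,*

$$
E(t):=\Big\langle\sum_j\frac{(p_j-\dot q)^2+\Omega^2(y_j-q)^2}{2}+\kappa\sum_{i<j}\delta(y_i-y_j)\Big\rangle\le\frac{2\Omega^2}{\omega_0}e^{2\Omega t}.\tag{8}
$$

*Proof.* The sum of the kinetic and contact energies changes only through the work done by $V$. The contact term commutes with the total momentum and with the positions. Hence

$$
\dot E=\sum_j{\rm Re}\,\big\langle(p_j-\dot q)\Psi,\ [\Omega^2(y_j-q)-V'(y_j)+V'(q)]\Psi\big\rangle .
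$$

Since $|V''|\le\Omega^2$,

$$
\dot E\le2\Omega^2\sum_j\|(p_j-\dot q)\Psi\|\,\|(y_j-q)\Psi\|\le2\Omega E.
$$

Initially, $E$ is at most $\Omega^2/\omega_0^2$ times the harmonic energy, which is at most $2\omega_0$. Gronwall's inequality gives Eq. (8). ∎

### D. Weak interaction during a pulse

The next estimate is proved in the Appendix.

**Lemma 2.** *For at most four atoms on the full lattice and small $\kappa$,*
$$\|U_\kappa(\tau)-U_0(\tau)\|\le C\kappa(1+\tau),$$
*uniformly in $\eta\le1$ and in the admissible pulse.*

## IV. The complete gate at a fixed lattice depth

In this section $\eta$ is arbitrary and fixed, and constants may depend on it.

**Theorem 1.** *In the isolated double well, for every small $\varepsilon>0$, there are a constant $\kappa>0$ and an admissible pulse that realize $G_\pi$ with $\mathcal E\le\varepsilon$ in a time $\tau\le C\varepsilon^{-3}$. The pulse consists of three plateaus and four ramps of slope $O(\varepsilon)$.*

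*Proof.* **Step 1: avoiding resonances.** Let $e_n^\pm$, $n\ge0$, be the even and odd single-atom levels. They are the Neumann and Dirichlet eigenvalues on $[0,\pi]$. Within each parity they are therefore simple, and they and their eigenfunctions are real analytic in $(u,v)\in\mathbb R^2$.

A collision changes at most two orbitals and conserves their total parity. The energies $2e_0^+$ and $e_0^++e_0^-$ are the unique lowest pair energies of their parities. The only possible resonances are thus $2e_0^-=e_j^++e_n^+$.

None of these holds identically. At $u=v=0$ the condition reads $2=j^2+n^2$, which forces $j=n=1$, and the levels $e_0^-$ and $e_1^+$ split at first order in $u$. Only finitely many $(j,n)$ matter for bounded amplitudes, so the nonresonant points are dense.

**Step 2: one plateau.** At a nonresonant point, the energy-conserving part of the interaction acts on the 16 states built from $\phi_\pm$ as

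$$
\kappa\,(I_{++}Q_{++}+I_{--}Q_{--}+I_{+-}Q_{+-}),\qquad I_{ab}=\int\phi_a^2\phi_b^2\,dy.\tag{9}
$$

Here $Q_{\pm\pm}$ is the double occupancy of $\phi_\pm$. The operator $Q_{+-}$ equals 2 on the singlet with one atom in each orbital, which is $|D_-\rangle$. It equals 1 for three atoms, 2 for four atoms, and 0 otherwise. The three operators commute and have integer spectra.

The contact term is form bounded and the spectrum is discrete, so analytic degenerate perturbation theory applies [15]. Spectral projections move by $O(\kappa)$, and the corrections to Eq. (9) are $O(\kappa^2)$. Up to an error $O(\kappa)$, a plateau of length $O(1/\kappa)$ is therefore generated by the single-atom energies and Eq. (9).

The sum $Q_{++}+Q_{--}+Q_{+-}$ equals 1 on the block of Sec. II C, 2 on $|D_-\rangle$ and for three atoms, 4 for four atoms, and 0 otherwise. Comparing with Eq. (2) gives

$$
G_\pi=B(\pi)\exp\!\big[-\tfrac{i\pi}{2}(Q_{++}+Q_{--}+Q_{+-})\big].\tag{10}
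$$

**Step 3: three independent plateaus.** Consider $\mathbf I=(I_{++},I_{--},I_{+-})$ in three cases.

- At $u=v=0$, the orbitals are a constant and $\sin x$, so $\mathbf I\propto(2,3,2)$.
- For $u=0$ and $v\to\infty$, they approach the two lowest oscillator states, and the direction of $\mathbf I$ tends to $(4,3,2)$.
- For $v=0$ and $u\to\infty$, the subwells separate, and the direction tends to $(1,1,1)$.

These vectors are linearly independent. By analyticity, the components of $\mathbf I$ obey no linear relation on any open set. We can therefore choose three admissible nonresonant points with independent vectors $\mathbf I_1,\mathbf I_2,\mathbf I_3$.

The open cone that they span contains arbitrarily large balls. Hence there are $s_j>0$ with

$$
\sum_js_j\mathbf I_j\equiv\tfrac\pi2(1,1,1)\pmod{2\pi}.\tag{11}
$$

Plateaus of lengths $s_j/\kappa$ then produce the exponential in Eq. (10).

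**Step 4: the ramps.** Join the idle point and the plateaus by straight ramps of duration $\tau_r=\kappa^{-1/3}$. Without interaction, the adiabatic theorem transports $\phi_\pm$ up to phases, with error $O(1/\tau_r)$.

With or without interaction, the kinetic energy stays bounded during a ramp, since the work done is bounded by the total variation of the potential. The form bound on the contact term then gives

$$
\frac{d}{dt}\|\Psi_\kappa-\Psi_0\|^2\le2\kappa\,\Big|\Big\langle\Psi_\kappa\Big|\sum_{i<j}\delta(y_i-y_j)\Big|\Psi_0\Big\rangle\Big|\le C\kappa .
$$

Each ramp thus has error $O(1/\tau_r+\sqrt{\kappa\tau_r})=O(\kappa^{1/3})$.

All single-atom phases combine to $e^{i\chi\hat N}B(\theta)$ for some $\theta$. Since $e_0^->e_0^+$, lengthening one plateau by $O(1)$ sets $\theta\equiv\pi$ modulo $2\pi$. This changes Eq. (11) by only $O(\kappa)$. Taking $\kappa=\varepsilon^3/C$ completes the proof. ∎

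The proof also isolates the mismatch between the two kinds of initial state. Let $\Theta_{ab}=\kappa\int I_{ab}\,dt$. Then

$$
\Theta_{++}+\Theta_{--}-2\Theta_{+-}=\kappa\iint(\phi_+^2-\phi_-^2)^2\,dy\,dt>0.
$$

If $\Theta_{++}=\Theta_{--}=\Theta$, separated atoms acquire the exchange angle $\Theta$, while a pair acquires the smaller angle $2\Theta_{+-}-\Theta$. This first-order effect has the sign reported in Ref. [8]. It cannot vanish in this regime, but Eq. (11) makes it a multiple of $2\pi$.

## V. Speed limits on the full lattice

### A. Unitary gate on all 16 states

Let $\tau_{\min}$ be the infimum of the durations for which $\mathcal E\le\varepsilon$, over all admissible pulses and all $\kappa\ge0$. Put $s_\alpha=\min(\cos\frac\alpha2,\sin\frac\alpha2)$ for $\alpha<\pi$, and $s_\pi=1/\sqrt2$.

**Theorem 2.** *Let $0<\alpha\le\pi$ and $0<\varepsilon\le s_\alpha/2$. For all sufficiently small $\eta$,*

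$$
\frac{\ln(1/\eta)}{2\sqrt{1+\bar v}}-C\ \le\ \tau_{\min}\ \le\ C_\varepsilon\,\ln\frac1\eta\,\ln\ln\frac1\eta .\tag{12}
$$

*Both $C_\varepsilon$ and the required depth grow at most polynomially in $1/\varepsilon$.*

In physical units, the minimal time scales as $\hbar(E_r\bar V_s)^{-1/2}\ln(\bar V_s/E_r)$, up to the double logarithm.

*Proof of the lower bound.* Start in the right subwell, with one atom if $\alpha<\pi$ and with a pair if $\alpha=\pi$. The target state has amplitude at least $s_\alpha$ in each subwell.

By Chebyshev's inequality, the tails of the computational states at distances beyond $x_0/2$ have norm $O(\sqrt\eta)$, uniformly in $\kappa$. For small $\eta$, the final state therefore has norm at least $s_\alpha/3$ in each of the regions $x_1>x_0/2$ and $x_1<-x_0/2$. Whatever the value of $q(\tau)$, it follows that

$$
\langle(y_1-q)^2\rangle\ge\frac{s_\alpha^2x_0^2}{18\eta}.
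$$

Lemma 1 now gives $e^{2\Omega\tau}\ge s_\alpha^2x_0^2\omega_0/(72\eta)$. ∎

The logarithm is an Ehrenfest time: one localized packet has to spread over two subwells. The upper bound is proved in the next two subsections.

### B. Single-atom beam splitter

**Lemma 3.** *Let $\epsilon$ be small, $\eta\le\epsilon^{228}$ and $\ell=\ln(1/\eta)$. For every $\theta$, an admissible pulse realizes $B(\theta)$ on one atom, up to a phase and an error $C\epsilon$, in a time at most $\tau_B=C\epsilon^{-57}\ell\ln\ell$.*

*Proof.* We bring the two packets close together, apply a relative phase between their even and odd combinations, and separate them again.

Multiplying $W$ by a constant $c^2$ is equivalent to the rescaling $t\to ct$, $\eta\to\eta/c$. At the cost of constants, it is therefore enough that the amplitudes be nonnegative and uniformly bounded. We use Eq. (5) with $1\le k\le25/16$, $|x|\le2$ and $|\mu|\le\mu_0$, where $\mu_0>0$ is small enough that $u,v\ge0$.

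**Step 1: linear maps.** Take $1\le\rho\le5/4$. A quarter period at $k=\rho^2$, followed by three quarters of a period at $k=1$, has the flow ${\rm diag}(\rho,1/\rho)$ on $(x,\dot x)$. This is squeezing by frequency jumps [16]. All intermediate flows have norm at most $\rho$. Waiting at $k=1$ gives any rotation.

By the singular value decomposition, every $M\in{\rm SL}(2,\mathbb R)$ is thus realized in a time $C(1+\ln\|M\|)$, using $\rho=5/4$ in all but one jump. The intermediate flows $M(t)$ satisfy

$$
|M(t)z|\le\tfrac54\max(|z|,|Mz|),\qquad\int\big(\|M(t)\|^j+\|M(t)M^{-1}\|^j\big)dt\le C\|M\|^j\tag{13}
$$

for $1\le j\le6$. The first bound holds because $|{\rm diag}(e^s,e^{-s})z|^2$ is convex in $s$. The second is a geometric sum.

**Step 2: bringing the packets together.** Suppose the packets are at rest at $x=\pm d$, where $d=\sqrt\eta R\le x_0$. We move them to $\pm d'$, where $d'=\sqrt\eta R^{2/3}$.

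Consider one period at $k=1$ and $\mu=\mu_0$ along $x=A\cos t$. Perturbation theory in Eq. (6) gives the linearized flow $P=1+O(A^2)$, with

$$
\nu:=-P_{21}=\mu_0A^2\int_0^{2\pi}\cos^4t\,dt+O(A^4)=\tfrac{3\pi}{4}\mu_0A^2+O(A^4).
$$

Since $dd'\le C\eta^{1/6}$ is small, we can choose $A$ with $\nu A^2=dd'$. Then $A^4$ is comparable to $dd'$. Define

$$
M_1=\begin{pmatrix}A/d&P_{22}A/d'\\0&d/A\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad M_2=J(PM_1)^{-1}.
$$

The second row of $PM_1$ is $(-d'/A,\,0)$. Hence $M_2$ is upper triangular, with first diagonal entry $d'/A$.

Apply $M_1$ with $\mu=0$, then the period above, then $M_2$ with $\mu=0$, always tracking the center through Eq. (5). The center moves as

$$(d,0)\to(A,0)\to(A,0)\to(d',0),$$

and it stays within $|x|\le\frac54\max(d,A)<2$. The total linearized flow is exactly the rotation $J$. The packet shape therefore alternates between two fixed real Gaussians.

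Both $\|M_1\|$ and $\|M_2\|$ are at most $CA/d'$, so this move takes a time at most $C\ell$. Also, $d/A\le C(d/d')^{1/4}=CR^{1/12}$. By Eqs. (7) and (13), its error is at most

$$
C\sqrt\eta\,\max(d,A)\frac{A^3}{d'^3}+C\eta\frac{A^4}{d'^4}\le C\big(R^{1/12}R^{-1/3}+R^{-1}\big)\le CR^{-1/4}.
$$

Repeat the move while $R>\epsilon^{-4}$. This requires at most $C\ln\ell$ moves. The errors sum to $C\epsilon$, because they decrease doubly exponentially when counted backwards.

Up to a common phase, the packets end as $g(y\mp R)$. Here $g$ is a real Gaussian of width of order one, and $\epsilon^{-8/3}<R\le\epsilon^{-4}$.

**Step 3: Kerr evolution.** We amplify the quartic term by squeezing and combine the resulting kicks in a product formula. Both ideas come from continuous-variable quantum optics [17,18]. Use Eq. (5) at $x=0$. Then, for all $y$ and up to a constant,

$$
V=\tfrac12ky^2+\tfrac18\eta\mu y^4+O(\eta^2y^6).
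$$

Let $\hat n=(y^2+p^2-1)/2$ and $y_\vartheta=y\cos\vartheta+p\sin\vartheta$, with conjugate momentum $p_\vartheta$. Rotate by $\vartheta$, squeeze by ${\rm diag}(\eta^{-1/4},\eta^{1/4})$, switch on $\mu$ for one period at $k=1$, and undo the squeezing and the rotation.

In the interaction picture of the quadratic part, the position during that period is $\eta^{-1/4}y_\vartheta\cos t+\eta^{1/4}p_\vartheta\sin t$. The quartic term becomes $\frac\mu8\cos^4t\;y_\vartheta^4$, plus a quartic polynomial with coefficients $O(\sqrt\eta)$. By Eq. (13), the sextic remainder has total weight $\eta^2\int\|F\|^6dt\le C\sqrt\eta$.

Apply Duhamel's formula to the trial state $[1-i\beta(t)y_\vartheta^4]\psi$, where $\dot\beta=\frac\mu8\cos^4t$. Up to a phase, the sequence acts as

$$
\psi\mapsto\psi-i\beta y_\vartheta^4\psi+O\big((\beta^2+\sqrt\eta)\,\|(\hat n+1)^5\psi\|\big),\qquad\beta=\frac{3\pi\mu}{32}.
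$$

Expanding in ladder operators gives

$$
y_0^4+y_{\pi/3}^4+y_{2\pi/3}^4=\tfrac92\big(\hat n^2+\hat n+\tfrac12\big).
$$

Three kicks therefore realize $\exp[-\frac{9i}2\beta(\hat n^2+\hat n)]$, up to a phase and an error $C(\beta^2+\sqrt\eta)\|(\hat n+1)^7\psi\|$.

Repeat them $n_T$ times with $\beta=\pm\pi/(18n_T)$, and remove the term linear in $\hat n$ by a rotation. This realizes $Y^{\pm1}$, where $Y=e^{-i\pi\hat n^2/4}$.

The ideal states obey $\|(\hat n+1)^7\psi\|\le CR^{14}$, and functions of $\hat n$ preserve this bound. Telescoping along the ideal evolution gives the error $CR^{14}(1/n_T+n_T\sqrt\eta)$. For $n_T=\lceil\epsilon^{-57}\rceil$, this is at most $C\epsilon$, and the duration is at most $C\epsilon^{-57}\ell$.

**Step 4: the relative phase.** The operator $Y$ is a fractional revival [19]. For odd $n$ it equals $e^{-i\pi/4}$. For even $n$ it equals $e^{-i\pi n/2}$, which is the Fourier transform.

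Let $\psi_\pm$ be the even and odd combinations of $g(y\mp R)$. Then $Y\psi_-$ is concentrated at $|y|=R+O(1)$, while $Y\psi_+$ is concentrated at $|y|=O(1)$. Both have Gaussian tails.

Take $|\theta|\le2\pi$ and apply $e^{-i\theta y^2/R^2}$. It multiplies $Y\psi_-$ by $e^{-i\theta}$ and $Y\psi_+$ by 1, with error $O(1/R)$. This operator is a linear map of bounded norm, so Step 1 realizes it with error $O(\eta^2R^6)$. It preserves the moment bound up to a constant.

Applying $Y^{-1}$ leaves $\psi_+$ and $e^{-i\theta}\psi_-$. This is $B(\theta)$ up to a phase.

**Step 5: return.** The Hamiltonian is real, so reversing a pulse in time transposes its propagator. Step 2 maps real packets to real packets with a common phase. Its reverse therefore maps them back with the same error. ∎

### C. Adding the interaction

*Proof of the upper bound in Theorem 2.* Choose the constant coupling $\kappa=\epsilon/\tau_B$. The interacting pair state then differs from the product state by $O(\kappa)$. By Lemmas 2 and 3, each factor $B(\theta)$ in Eq. (4) is realized on all 16 states with error $C\epsilon$.

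For the other factors, hold the amplitudes at their idle values. Cut off each subwell's wave function smoothly within its own half-line, which changes it by an exponentially small amount. Atoms in different subwells then do not interact. Each computational basis state is an eigenvector of Eq. (1), up to an anharmonic residual $O(\sqrt\eta)$. Its energy is a constant per atom plus $\Delta_\kappa$ per pair, where

$$
\Delta_\kappa=\kappa\sqrt{\omega_0/2\pi}+O(\kappa^2).
$$

Since $\hat D$ has integer spectrum, a hold of length at most $2\pi/\Delta_\kappa$ realizes any $e^{-i\varphi\hat D}$. Its error is at most $C\sqrt\eta/\kappa\le C\epsilon$.

Equation (4) has a fixed number of factors. The total error is thus $C\epsilon$, and the total time is at most $C\epsilon^{-58}\ell\ln\ell$. Take $\epsilon=\varepsilon/C$. ∎

### D. The case of separate subwells

We now restrict Eq. (3) to the nine states without a doubly occupied subwell, and take $\alpha=\pi$. No packet has to split, so one collision in flight suffices. This is the mechanism of Refs. [9,10]. Equation (5) provides a closed-form pulse for it, with a provable error rate.

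**Theorem 3.** *Let $k=\min(1,2\bar v/\pi)$ and $x(t)=x_0\cos(\sqrt k\,t)$.*

*(a) The admissible pulse*

$$
u=kf_s(x(t)),\qquad v=kf_l(x(t)),\qquad\tau=\pi/\sqrt k,\qquad\kappa=2x_0\sqrt{k/\eta}\tag{14}
$$

*realizes $G_\pi$ on the nine states with $\mathcal E^2\le C\eta$.*

*(b) Let $\bar v\ge0.3$. Every family of pulses with $\mathcal E\le\varepsilon<1$ on these states satisfies*

$$
\liminf_{\eta\to0}\tau\ge2K\big(\sin\tfrac{x_0}{2}\big)/\sqrt{\bar v},
$$

*where $K$ is the complete elliptic integral of the first kind, as a function of the modulus.*

For $0.3\le\bar v\le\pi/2$, the ratio of the two durations is $\pi\sqrt{\pi/2}/[2K(\sin\frac{x_0}2)]$. The idle depths of Ref. [8] give $\cos x_0=3/64$ and a ratio of 1.073.

*Proof of (a).* Admissibility follows from Sec. III A. The linearized flow is bounded and ends at $-1$. By Eq. (7), the Gaussians $g_R(y,t)$ and $g_L(y,t)=g_R(-y,t)$ exchange places with error $O(\sqrt\eta)$. This settles single atoms and triplets, which do not interact. It remains to show that the singlet gains the additional factor $-i$.

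Put $r=y_1-y_2$, $\partial_r=(\partial_1-\partial_2)/2$ and $p_0=\kappa/2$. Note that $p_0$ is the momentum of each packet at $t=\tau/2$. A symmetric wave function is determined by its values for $r>0$, where the contact term becomes the boundary condition $\partial_r\Psi=p_0\Psi$ at $r=0$.

Let $\Phi=g_R(y_1)g_L(y_2)$, and let $\tilde\Phi$ be the same function with its arguments exchanged. Outside the window $|t-\tau/2|\le\eta^{1/4}$, the packets are separated by at least $\eta^{-1/4}/C$. Cutting them off near $r=0$ then costs an exponentially small error, so the free approximation applies there.

Inside the window we use Gaudin's map from antisymmetric to interacting wave functions [20]:

$$
\Psi_a=\frac{(\partial_r+p_0)\,\Xi}{(1-i)p_0},\qquad\Xi=\Phi-\tilde\Phi,\qquad r>0.
$$

Since $\Xi$ is odd in $r$, the function $(\partial_r^2-p_0^2)\Xi$ vanishes at $r=0$. Thus $\Psi_a$ satisfies the boundary condition exactly.

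Its residual in the Schrödinger equation has two parts. The Taylor remainder of the Gaussians contributes $O(\sqrt\eta)$. The commutator of $\partial_r$ with the potential contributes at most

$$
\frac{C}{p_0}\big\|[V'(y_1)-V'(y_2)]\,\Xi\big\|\le\frac{C}{p_0}\|r\,\Xi\|\le C\eta^{1/4}.
$$

The integral of the residual over the window is therefore $O(\sqrt\eta)$.

At the ends of the window, the packet momenta have magnitude $p_0+O(1)$. At the entrance, only $\Phi$ lies in $r>0$, and $\partial_r\Phi=-ip_0\Phi+O(1)$. Hence $\Psi_a=\Phi+O(\sqrt\eta)$. At the exit, only $\tilde\Phi$ lies there, and $\partial_r\tilde\Phi=ip_0\tilde\Phi+O(1)$. Hence

$$
\Psi_a=-\frac{1+i}{1-i}\,\tilde\Phi+O(\sqrt\eta)=-i\tilde\Phi+O(\sqrt\eta).\qquad∎
$$

*Proof of (b).* We may assume that the durations are bounded. By Lemma 1, a single atom stays within $O(1)$ of its classical trajectory in $(y,p)$, in mean square. Its overlap with the target is bounded below, so the trajectory from $(x_0,0)$ ends at $(-x_0,0)+O(\sqrt\eta)$.

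Pass to a weak-* limit of the controls. The equation of motion is linear in them, so the trajectories converge uniformly. We obtain an exact classical transfer in the time $\liminf\tau$.

We claim that reaching $x=0$ from rest at $x_0$ takes at least $t_p=K(\sin\frac{x_0}2)/\sqrt{\bar v}$. Let $x_m\ge x_0$ be the largest position before the first passage through zero.

Suppose first that $x_m\le\pi/2$. The inward force is then at most $\bar v\sin x$, so the inward speed is at most $\sqrt{2\bar v(\cos x-\cos x_m)}$. The passage takes at least $K(\sin\frac{x_m}2)/\sqrt{\bar v}\ge t_p$.

Suppose next that $x_m>\pi/2$. The distance $\zeta=\pi/2-x$ obeys $\ddot\zeta\ge-\zeta$ until it first vanishes, which therefore takes at least $\pi/2$. The later fall from rest at $x_m$ takes at least $\sqrt{\pi/(\bar v+1/2)}$, since $|W'|\le\bar v+1/2$. The sum of these times, multiplied by $\sqrt{\bar v}$, increases with $\bar v$ and exceeds 1.94 at $\bar v=0.3$. Since $K(\sin\frac{x_0}2)\le K(1/\sqrt2)<1.86$, the claim holds here too.

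By time reversal and reflection, the motion after the last passage through zero also takes at least $t_p$. ∎

## VI. Range of validity

All results concern the noise-free one-dimensional model of Eq. (1), without any truncation of bands. In a deep lattice, that model presupposes correspondingly strong transverse confinement.

Theorem 1 holds at the depths used in Ref. [8] and needs only slowly varying pulses. Its periodic geometry omits loss to neighboring double wells, which matters for very long pulses.

Theorems 2 and 3 include that loss, but they are asymptotic in the depth. Their pulses contain jumps and do not account for the transfer function of Ref. [8]. The lower bounds remain valid under any additional bandwidth constraint.

The exponents in Lemma 3 are crude. That construction establishes the scaling law and is not a practical pulse sequence. We have not evaluated the constants, and we claim no improved fidelity at the particular durations studied in Refs. [8,9].

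## VII. Conclusion

The momentum dependence of the interaction does not force a choice between spin gates and pair gates. Two lattice amplitudes and one constant scattering length suffice to realize the entangling gate on all 16 states with arbitrarily small error. This holds at any depth for an isolated double well, and with increasing depth on the full lattice.

The two kinds of initial state differ instead in their speed limits. Separated atoms can be entangled in half an oscillation by the closed-form pulse of Eq. (14). The complete gate needs a number of oscillations that grows logarithmically with the depth, for every pulse and every repulsive interaction. Whether the remaining double logarithm in Eq. (12) can be removed is open.

## Appendix: Proof of Lemma 2

All derivatives of $V$ of order at least two are bounded, uniformly in $\eta\le1$ and in the pulse. For such potentials, Fujiwara's theorem [21] provides a time $t_*>0$ such that the single-atom propagator has the kernel

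$$
\frac{a\,e^{iS}}{\sqrt{2\pi i(t-s)}},\qquad S=\frac{(y-y')^2}{2(t-s)}+(t-s)w,\qquad0<|t-s|\le t_*.
$$

The amplitude $a$, all its spatial derivatives, and all spatial derivatives of $w$ of order at least two are bounded. These bounds and $t_*$ depend only on the bounds for $V$.

Let $\Gamma_b$ restrict a wave function to the plane $y_i=y_j$ of a pair $b=(i,j)$. The operator $\Gamma_bU_0(t,s)\Gamma_b^*$ is unitary on the other coordinates. On the common coordinate its kernel is $a^2e^{2iS}/[2\pi i(t-s)]$.

The Asada–Fujiwara theorem [22] bounds the $L^2$ norm of a one-dimensional oscillatory integral operator with frequency $\lambda$ by $C|\lambda|^{-1/2}$. It requires the derivative bounds above and a mixed second derivative of the phase that stays away from zero. These hold for small $t_*$, with $\lambda=2/(t-s)$. Hence

$$
\|\Gamma_bU_0(t,s)\Gamma_b^*\|\le C|t-s|^{-1/2}.
$$

Let $\mathcal I=[t_0,t_0+t_*]$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality give

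$$
\|\Gamma_bU_0(\cdot,t_0)\Psi\|_{L^4(\mathcal I;L^2)}\le C\|\Psi\|,\tag{A1}
$$

together with the dual estimate on $L^{4/3}$. For any two pairs, the kernel $\Gamma_bU_0(t,s)\Gamma_{b'}^*$ therefore maps $L^{4/3}(\mathcal I;L^2)$ to $L^4(\mathcal I;L^2)$. Since $4/3<4$, the Christ–Kiselev lemma [23] gives the same bound for its restriction to $s<t$. By Hölder's inequality, all these estimates also hold with $L^2$ in time.

For finite-energy data, the traces $\gamma_b(t)=\Gamma_b\Psi(t)$ are square integrable on $\mathcal I$, and

$$
\Psi(t)=U_0(t,t_0)\Psi(t_0)-i\kappa\sum_b\int_{t_0}^tU_0(t,s)\Gamma_b^*\gamma_b(s)\,ds.
$$

Taking traces gives $\sum_b\|\gamma_b\|\le C\|\Psi\|+C\kappa\sum_b\|\gamma_b\|$. For small $\kappa$, it follows that $\sum_b\|\gamma_b\|\le C\|\Psi\|$. The dual of Eq. (A1) then bounds the integral term by $C\kappa\|\Psi\|$.

By density, this extends to all initial states. Summing over $\lceil\tau/t_*\rceil$ intervals proves the lemma. ∎
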